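# Two-Loop Breakdown and Restoration of NRQCD Color Octet Factorization of P-Wave Heavy Quarkonium Production in Non-Equilibrium QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nayak has argued, using a pure gauge background field, that the NRQCD color octet matrix element of P-wave heavy quarkonium production in non-equilibrium QCD is independent of the direction of its light-like Wilson line at all orders. We treat arbitrary gluon fields and show that this independence fails at two loops. We obtain the direction dependence in closed form for a general gluon distribution $f$. It vanishes identically if and only if $f$ is isotropic in the quarkonium rest frame. It gives a direction dependent infrared divergence in the polarized matrix element and a finite direction dependence in the unpolarized yield of bound states. We then prove a corrected factorization formula for any number of recoiling partons, valid to all orders in $g^2f$ through relative order $\alpha_s$.

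## I. Introduction

In Ref. [1] Nayak extended his earlier work [2] to P-wave heavy quarkonium production in non-equilibrium QCD. He concluded that the color octet matrix element does not depend on the direction $\ell$ of the light-like eikonal line, at any order in the coupling. The argument replaces the gluons exchanged with that line by a pure gauge background. In this paper we remove that replacement, determine when the conclusion holds, and derive the formula that takes its place when it does not.

The question matters at RHIC and LHC because the medium seen by a heavy quark pair is almost never isotropic. The early plasma has a large momentum anisotropy, and even a thermal plasma is anisotropic in the frame of a pair that moves through it.

In NRQCD factorization [3] a color octet pair is produced together with partons that balance its color. Nayak, Qiu and Sterman represented these partons by a light-like Wilson line [4]. The matrix element is process independent only if the direction of this line is immaterial. In vacuum the infrared poles pass this test through two loops [4–6]. In potential NRQCD (pNRQCD) the matrix elements reduce to chromoelectric correlators containing the same line [7]; see also Ref. [8]. The correlators used for quarkonium transport [9] have no light-like line. We know of no loop calculation of the direction dependence in a medium.

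Our results are the following.

1. At leading order in $\alpha_s$ and all orders in $g^2f$, the line drops out for every gluon field, pure gauge or not [Eq. (7)].
2. At the next order, again to all orders in $g^2f$, the direction dependence is produced by an explicit current on the light cone [Eq. (11)].
3. At two loops it has the closed form (17). It vanishes identically if and only if $f$ is isotropic (Sec. V).
4. It contains an infrared divergence [Eq. (22)], and it changes the unpolarized matrix elements of bound states [Eqs. (23) and (25)]. The all-order claim of Ref. [1] is therefore false.
5. Process independence is restored, to the accuracy of item 2, by Eqs. (26) and (27).

Several tools come from earlier work. We use the closed-time path expansion around a classical field [10] and the fact that a light-like charge in vacuum produces a pure gauge field behind a shock front [11]. The cancellation in item 1 is of the kind familiar for unobserved partons in the color glass condensate [12]. The angle dependent color rotation of Sec. III is related to color memory [13], and Eq. (13) is a form of the Kirchhoff–d'Adhémar formula [14].

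Section II sets up the matrix element on the closed-time path. Section III solves for the field of the eikonal line in an arbitrary background. Section IV gives the two-loop result and its infrared divergences. Section V proves the isotropy criterion and treats bound states. Section VI derives the corrected factorization formula, and Sec. VII concludes.

## II. Color Octet Matrix Element in Non-Equilibrium QCD in the Closed-Time Path Formalism

This section isolates the terms of the matrix element that can depend on $\ell$. We work in the rest frame of the pair, with $\ell=(1,\hat\ell)$, metric $(+,-,-,-)$ and $D_\mu=\partial_\mu+igA_\mu^aT^a$. The adjoint generators are $T^a_{bc}=-if^{abc}$. For color vectors we write $[X,Y]^a=f^{abc}X^bY^c$, so that $D_\mu X=\partial_\mu X-g[A_\mu,X]$ and $(D_\mu D_\nu-D_\nu D_\mu)X=-g[F_{\mu\nu},X]$.

The gauge-completed matrix element [4] in a state $\rho$ without heavy quarks is

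$$
\langle\mathcal O^H\rangle_\ell={\rm Tr}\big[\rho\;\chi^\dagger\mathcal K^\dagger T_F^{b'}\psi\;\Phi_\ell^{\dagger\,b'c}\,a_H^\dagger a_H\,\Phi_\ell^{cb}\;\psi^\dagger\mathcal KT_F^b\chi\big],\qquad
\Phi_\ell=\mathcal P\,e^{-ig\int_0^\infty d\lambda\,\ell\cdot A^a(\lambda\ell)T^a}.
\tag{1}
$$

Here $T_F^b$ are the fundamental generators. Up to spin matrices, $\mathcal K$ is $1$ for an S-wave pair and a covariant relative derivative for a P-wave pair. The field in $\Phi_\ell$ is the dynamical gluon field, as it must be if the line is to describe gluon exchange with a recoiling parton.

Let $\mathcal M^b[A]$ be the amplitude for a pair created with color $b$ to become $H$ in the field $A$. With fields $A_\pm$ on the two branches of the closed-time path,

$$
\langle\mathcal O^H\rangle_\ell=\big\langle\mathcal M^{b'*}[A_-]\,U_\ell^{b'b}\,\mathcal M^b[A_+]\big\rangle,\qquad U_\ell=\Phi^\dagger_\ell[A_-]\Phi_\ell[A_+].
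\tag{2}
$$

For explicit results we use weakly coupled pNRQCD at leading order in the multipole expansion [15]. Up to a phase,

$$
\mathcal M^b=\frac{1}{\sqrt{2N_c}}\int_0^\infty dt\,w^j(t)\,g\mathcal E^{jb}(t),\qquad
w^j(t)=\langle H|r^je^{-i(h_8-E_H)t}|\mathcal K\rangle .
\tag{3}
$$

The vector $\mathcal E^{jb}(t)$ is the chromoelectric field at $(t,\mathbf 0)$, transported to the origin by a temporal Wilson line. The operator $h_8$ is the octet Hamiltonian, and $|\mathcal K\rangle$ is the point-like state $\mathcal K\delta^3(\mathbf r)$. The potentials are held fixed when we expand in the coupling $g$ to the medium. Both the S-wave octet to P-wave singlet transition and the P-wave octet to S-wave singlet transition are then governed by

$$
G_\ell^{ij}(t',t)=g^2\big\langle\mathcal E_-^{ib'}(t')\,U_\ell^{b'b}\,\mathcal E_+^{jb}(t)\big\rangle .
\tag{4}
$$

Time moments of its vacuum version appear in Ref. [7].

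We take $\rho$ to be any mixture of coherent states of incoming gluons, with weight $d\mu$. This includes the Gaussian state with occupation number $f(\mathbf k)\ge0$ for each color and polarization, for which $d\mu$ is Gaussian with variance $f$ [16]. Each coherent state defines a classical Yang–Mills solution $\bar A$, which we assume smooth. We put it in the gauge $x\cdot\bar A=0$. Then $\bar A=O(x)$, and every straight Wilson line from the origin equals one in the background.

Write $A_\pm=\bar A+\mathcal A\pm\Delta/2$ and use background Feynman gauge. At fixed $g\bar A$, that is, at all orders in $g^2f$, the expansion parameter is $\alpha_s$ [10]. The Yang–Mills action on the contour has the quadratic part $\int\Delta^\nu\cdot\mathcal L\mathcal A_\nu$, where

$$
\mathcal L\alpha_\nu=D^\mu(D_\mu\alpha_\nu-D_\nu\alpha_\mu)-g[\alpha^\mu,\bar F_{\mu\nu}]
\tag{5}
$$

and $D$ now contains $\bar A$. The propagator $\langle\Delta\Delta\rangle$ vanishes and $\langle\mathcal A\Delta\rangle$ is retarded. Inserting $-i\int\Delta\cdot J$ and contracting it with $\mathcal A$ replaces $\mathcal A$ by the retarded field of the current $J$.

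If $\Delta=0$ then $U_\ell=1$ for any field. To first order in the fluctuations,

$$
U_\ell=1-iT^a\!\int\Delta\cdot J_{\ell,a},\qquad J^\nu_{\ell,a}(x)=g\,e_a\int_0^\infty d\lambda\,\ell^\nu\delta^4(x-\lambda\ell),
\tag{6}
$$

where $e_a$ is the unit color vector in direction $a$.

The correction of relative order $\alpha_s$ consists of three kinds of terms.

- Terms that take $U_\ell=1$, including light quark loops. Their sum $X$ does not involve $\ell$.
- Contractions within $U_\ell$ and its tadpoles. These cancel, because $\langle U_\ell\rangle=1$ by unitarity.
- The contraction of $\Delta$ in Eq. (6) with a field in $\mathcal M^*\mathcal M$.

Let $\delta_a^\ell$ denote the first order change of a functional when $\bar A$ is shifted by the retarded field of $J_{\ell,a}$. We have shown that, through relative order $\alpha_s$,

$$
\langle\mathcal O^H\rangle_\ell=\int d\mu\,\Big\{\mathcal M^{b*}\mathcal M^b+X+T^a_{b'b}\,\delta^\ell_a\big(\mathcal M^{b'*}\mathcal M^b\big)\Big\}_{\bar A}.
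\tag{7}
$$

The same formula holds for $G_\ell$. The leading term is independent of $\ell$ for every $\bar A$. Only the last term can depend on $\ell$.

## III. The Light-Like Eikonal Line in an Arbitrary Gluon Field

We now evaluate the difference of the last term of Eq. (7) between two directions $\ell$ and $\ell'$, exactly in $\bar A$. The current $J=J_{\ell,a}-J_{\ell',a}$ is covariantly conserved. Its retarded field $\alpha$ therefore obeys $\mathcal L\alpha=J$ and $D\cdot\alpha=0$.

Write $\mathbf x=r\hat n$ and $\delta_+=\theta(t)\delta(x^2)=\delta(t-r)/2r$, and let $\langle\cdot\rangle_n$ denote the average over $\hat n$. Define

$$
\omega=\frac{g}{4\pi}\,e_a\,\phi(\hat n),\qquad \phi(\hat n)=\ln\frac{1-\hat n\cdot\hat\ell}{1-\hat n\cdot\hat\ell'},\qquad \langle\phi\rangle_n=0 .
\tag{8}
$$

On the unit sphere, $\nabla^2\ln(1-\hat n\cdot\hat\ell)=4\pi\delta^2(\hat n-\hat\ell)-1$. Hence $J_\nu=-2x_\nu\delta_+\Box\omega$.

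We apply $\mathcal L$ to $x_\nu\delta_+\omega$. Since $x_\nu\delta_+$ is a gradient, the curl of this field is $\delta_+(x_\nu D_\mu\omega-x_\mu D_\nu\omega)$. The gauge condition gives $x\cdot D\omega=0$, and therefore

$$
x\cdot D\,D_\nu\omega=-D_\nu\omega+g[\omega,x^\mu\bar F_{\mu\nu}].
$$

Using $x^2\delta'(x^2)=-\delta(x^2)$, we obtain

$$
\begin{aligned}
D^\mu\big\{\delta_+(x_\nu D_\mu\omega-x_\mu D_\nu\omega)\big\}
&=\delta_+\big\{x_\nu D^2\omega+(2+1-4)D_\nu\omega-x\cdot D\,D_\nu\omega\big\}\\
&=\delta_+\big\{x_\nu D^2\omega-g[\omega,x^\mu\bar F_{\mu\nu}]\big\}.
\end{aligned}
\tag{9}
$$

No term supported at $x=0$ arises, because both sides scale there at worst as $|x|^{-3}$. The last term of Eq. (5) doubles the commutator. So the shock wave $s_\nu=-2x_\nu\delta_+\omega$ satisfies

$$
\mathcal Ls=J-I,
\tag{10}
$$

$$
I_\nu=\delta_+\big\{2x_\nu(D^2-\Box)\omega-4g[\omega,x^\mu\bar F_{\mu\nu}]\big\}.
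\tag{11}
$$

The current $I$ is locally integrable on the cone. It is conserved, because $J$ is conserved and $D^\nu\mathcal Ls_\nu=0$.

Let $\beta$ be the retarded field of $I$. Let $\Lambda$ be the retarded solution of $D^2\Lambda=-D\cdot s=4\delta_+\omega$. Uniqueness of the retarded solution gives

$$
\alpha=s+\beta+D\Lambda .
\tag{12}
$$

The shock $s$ vanishes on the time axis for $t>0$. To treat $D\Lambda$, we start the temporal Wilson line at $t=\tau$ and then let $\tau\to0$. For a single line the only divergence in this limit comes from the free Coulomb potential $ge_a/4\pi t$. That potential is the same for every $\hat\ell$ and cancels in the difference. The term $D\Lambda$ then rotates $\mathcal E(t)$ by $\Lambda(\tau,\mathbf 0)$.

The retarded Green function of $D^2$ is the free one times a straight Wilson line, plus a bounded term inside the light cone [17]. Near the origin that Wilson line is $1+O(\tau^2)$. Thus $\Lambda(\tau,\mathbf 0)=\langle\omega\rangle_n+O(\tau^2)\to0$.

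Integrating over $t$ produces no contact term at $t=0$ either. Such a term could come only from the part of $\delta_a^\ell\mathcal E^b$ that is independent of $\bar A$. That part is proportional to $\delta^{ab}$ and is annihilated by $T^a_{b'b}$.

It follows that **the direction dependence at relative order $\alpha_s$ is exactly the response to the light-cone current (11)**.

If $\bar F=0$, then $\bar A=0$ in our gauge and $I=0$. The line then produces only a pure gauge field inside the cone, which is the premise of Ref. [1]. The change of variables made there correctly removes a pure gauge background. It does not account for $I$, which is present when medium gluons cross the shock front.

We will need the field of $I$ to first order in $\bar A$, where Maxwell's equations apply. Since $x\cdot I=0$, we can write $I^0=\sigma\,\delta(t-r)$ and $\mathbf I=(\sigma\hat n+\mathbf j)\,\delta(t-r)$, with $\mathbf j\perp\hat n$. Put $\mathbf d=\langle\sigma\hat n\rangle_n$ and $\mathbf J=\langle\mathbf j\rangle_n$. Multiplying the continuity equation by $\hat n$ and averaging gives $(2+r\partial_r)\mathbf d=\mathbf J$. The retarded electric field at $\mathbf x=0$ is

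$$
\begin{aligned}
\delta\mathbf E(t)&=-\int dr\,\delta(t-2r)\,\mathbf d-\partial_t\!\int dr\,r\,\delta(t-2r)(2\mathbf d+\mathbf J)\\
&=-\tfrac14(3+r\partial_r)\,\mathbf J\,\Big|_{r=t/2}.
\end{aligned}
\tag{13}
$$

On the cone, $x_\mu\bar F^{\mu i}=-r(\mathbf E+\hat n\times\mathbf B)^i$. Let $\boldsymbol\Psi(r,\hat n)$ be the part of $\mathbf E+\hat n\times\mathbf B$ transverse to $\hat n$ at the point $r(1,\hat n)$. Equation (11) gives $\mathbf j=2g[\omega,\boldsymbol\Psi]$, so

$$
(\delta_a^\ell-\delta_a^{\ell'})\,\mathcal E^{jb}(t)=\alpha_sf^{abc}E_\phi^{jc}(t),\qquad
\mathbf E_\phi(t)=\tfrac12(3+r\partial_r)\langle\phi\,\boldsymbol\Psi\rangle_n\Big|_{r=t/2}.
\tag{14}
$$

Each ray of the cone thus rotates the color of the medium field by an angle proportional to $\alpha_s\phi(\hat n)$.

## IV. Two-Loop Correlator and Infrared Divergences in Color Octet P-Wave Production

From here through Sec. V we take the Gaussian state, with $\int d^3k\,k\,e^{ck}f<\infty$ for some $c>0$.

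At order $\alpha_s$ the correlator $G_\ell$ is independent of $\ell$. At order $\alpha_s^2$ it has terms of degree 2, 1 and 0 in $f$. The quadratic term is classical and is independent of $\ell$ by Eq. (7). Light quarks enter only through the gluon self-energy, which does not touch the line. The vacuum term is the subject of Refs. [4–6], and we subtract it throughout. Its trace and antisymmetric part are independent of $\ell$ by rotational invariance and parity. For those components our formulas give the complete direction dependence at this order.

The term linear in $f$ follows from Eqs. (7) and (14). Both $\mathcal E$ and $\beta$ start at first order in $\bar A$, so only their linear terms are needed. With $f^{ab'b}f^{ab'c}=N_c\delta^{bc}$,

$$
G^{ij}_\ell-G^{ij}_{\ell'}=ig^2\alpha_sN_c\int d\mu\,\big[E^{ic}(t')E_\phi^{jc}(t)-E_\phi^{ic}(t')E^{jc}(t)\big].
\tag{15}
$$

Define

$$
y=\frac{1-\hat n\cdot\hat k}{2},\qquad P=1-\hat k\hat k^T,\qquad R=1-\frac{(\hat n-\hat k)(\hat n-\hat k)^T}{2y}.
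$$

The matrix $R$ is the reflection that exchanges $\hat k$ and $\hat n$. For a plane wave $\mathbf E=\boldsymbol\epsilon\,e^{-ik\cdot x}$,

$$
\boldsymbol\Psi=e^{-2ikry}\big[2y\,\boldsymbol\epsilon-(\hat n-\hat k)(\hat n\cdot\boldsymbol\epsilon)\big]=2y\,e^{-2ikry}R\,\boldsymbol\epsilon .
$$

Hence $\mathbf E_\phi=\mathsf M(kt)\boldsymbol\epsilon$, where

$$
\mathsf M(kt)=\big\langle\phi(\hat n)\,y\,(3-ikty)\,e^{-ikty}R\big\rangle_n .
\tag{16}
$$

The average over $\hat n$ is $\int_0^1dy$ times an average over the azimuth $\varphi$ about $\hat k$, and $\langle R\rangle_\varphi P=yP$. As a check, setting $\phi=1$ gives $\mathsf MP=P\int_0^1dy\,\partial_y(y^3e^{-ikty})=Pe^{-ikt}$, which is the original wave.

Averaging Eq. (15) over the Gaussian ensemble gives

$$
\boxed{\;G^{ij}_\ell-G^{ij}_{\ell'}=iC\int\frac{d^3k}{(2\pi)^3}\,k\,f(\mathbf k)\;{\rm Re}\Big[e^{ikt'}P\,\mathsf M(kt)-e^{ikt}\,\mathsf M(kt')\,P\Big]^{ij}\;}
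\tag{17}
$$

with $C=4\pi\alpha_s^2N_c(N_c^2-1)$.

The azimuthal averages are elementary. Let $z=(1-\hat k\cdot\hat\ell)/2$, and define $z'$ in the same way from $\hat\ell'$. Then

$$
\frac{1-\hat n\cdot\hat\ell}{2}=\Big|\sqrt{z(1-y)}-\sqrt{y(1-z)}\,e^{i\varphi}\Big|^2 .
$$

Expanding the logarithm in powers of $e^{i\varphi}$ gives

$$
\begin{aligned}
\Big\langle\ln\tfrac{1-\hat n\cdot\hat\ell}{2}\Big\rangle_\varphi&=\ln\max\{z(1-y),\,y(1-z)\},\\
\Big\langle\hat n_\perp\ln\tfrac{1-\hat n\cdot\hat\ell}{2}\Big\rangle_\varphi&=-p(z,y)\,\hat\ell_\perp,\qquad p(z,y)=\min\Big\{\frac yz,\frac{1-y}{1-z}\Big\},
\end{aligned}
\tag{18}
$$

where $\perp$ means transverse to $\hat k$.

Since ${\rm tr}\,PR=2y$, one integration by parts yields

$$
\tfrac12{\rm tr}\,P\mathsf M(kt)=\int_0^1dy\,\langle\phi\rangle_\varphi\,\partial_y\big(y^3e^{-ikty}\big)=\int_{z'}^{z}dy\,\frac{y^2e^{-ikty}-e^{-ikt}}{1-y}.
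$$

The term $e^{-ikt}$ cancels in Eq. (17), and the trace becomes

$$
G^{ii}_\ell-G^{ii}_{\ell'}=2iC\int\frac{d^3k}{(2\pi)^3}\,kf\int_{z'}^{z}\frac{y^2\,dy}{1-y}\,\big[\cos k(t'-yt)-\cos k(t-yt')\big].
\tag{19}
$$

To study infrared divergences we replace $H$ by a free singlet pair with relative momentum $\mathbf q$ and relative velocity $\mathbf v$. Equation (3) then gives $w^j=(v^jt+i\partial/\partial q^j)\mathcal K(\mathbf q)$. For both S-wave and P-wave octets the most singular term is the one linear in $t$. It leads to

$$
\mathcal I_\ell^{ij}=\int_0^\infty dt'\,dt\;t't\,e^{-\eta(t+t')}\,G^{ij}_\ell(t',t),
\tag{20}
$$

where $\eta$ is an infrared regulator.

After the time integrals, the two terms of Eq. (17) combine into $PR-RP=\hat n\hat k^T-\hat k\hat n^T$. By Eq. (18), up to terms independent of $\ell$,

$$
\begin{aligned}
\mathcal I^{ij}_\ell&=iC\int\frac{d^3k}{(2\pi)^3}\frac{f(\mathbf k)}{k^3}\,h(z,k/\eta)\,\big(\hat k^i\hat\ell^j-\hat k^j\hat\ell^i\big),\\
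h(z,\zeta)&=\int_0^1dy\,p(z,y)\,{\rm Re}\,\frac{\zeta^4\,y\,(3+i\zeta y)}{(1-i\zeta)^2(1+i\zeta y)^3}.
\end{aligned}
\tag{21}
$$

This is antisymmetric in $i,j$. The test of Refs. [4,5], which uses the same $\mathbf v$ on both sides of the cut, therefore finds no medium-induced violation at order $v^2$ for any $f$. The antisymmetric part does contribute to a P-wave state of definite angular momentum projection. Such a state selects $e^ie^{j*}\mathcal I^{ij}$, with $\mathbf e$ a circular polarization vector.

The fraction in Eq. (21) is bounded in modulus by $3\min(\zeta^4,1/y)$, and it tends to $1/y$ as $\zeta\to\infty$. Hence

$$
h(z,\infty)=\int_0^1\frac{dy}{y}\,p(z,y)=-\frac{\ln z}{1-z}.
$$

Suppose that $f\to f_0(\hat k)$ uniformly as $k\to0$. The $k$ integral then diverges as $\ln(1/\eta)$. Let $\nabla$ be the gradient with respect to $\hat\ell$ on the sphere. The part of $h(z,\infty)\hat k$ transverse to $\hat\ell$ is $2\nabla{\rm Li}_2(1-z)$. Also $\nabla^2{\rm Li}_2(1-z)=1+\ln z$, so ${\rm Li}_2(1-z)$ is the Green function of $(\nabla^2)^2$. Writing $f_{0,L}$ for the $L$-th multipole of $f_0$, the direction dependent divergence is

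$$
\mathcal I^{ij}_\ell\simeq\frac{iC}{\pi^2}\,\ln\frac1\eta\;\big(\hat\ell^j\nabla^i-\hat\ell^i\nabla^j\big)\sum_{L\ge1}\frac{f_{0,L}(\hat\ell)}{L^2(L+1)^2}.
\tag{22}
$$

The differential operator is a rotation generator, so the coefficient depends on $\hat\ell$ whenever $f_0$ is anisotropic. For example, $f_0={\rm const}+f_1\,\hat k\cdot\hat u$ gives

$$
\mathcal I^{ij}_\ell\simeq\frac{i\alpha_s^2}{\pi}N_c(N_c^2-1)\,f_1\,\big(\hat u^i\hat\ell^j-\hat u^j\hat\ell^i\big)\ln\frac1\eta .
$$

The one-loop $\mathcal I^{ij}$ involves only the part of $f$ even in $\hat k$, so it does not contain $f_1$. This divergence is thus not of the harmless type found in Ref. [5], a direction dependent short-distance coefficient times a one-loop matrix element.

For a thermal plasma moving with velocity $\mathbf u$, we have $f\simeq T\sqrt{1-u^2}/[k(1-\hat k\cdot\mathbf u)]$ at small $k$, and the divergence is linear. The residue at $\zeta=-i$ gives

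$$
\int_0^\infty\frac{d\zeta}{\zeta^2}\,h(z,\zeta)=6\pi\int_0^1\frac{y\,p(z,y)}{(1+y)^4}\,dy>0 .
$$

The coefficient of $1/\eta$ vanishes for $\hat\ell\parallel\mathbf u$. It is nonzero for every other $\hat\ell$, because at fixed $z$ the distribution favors gluons moving along the part of $\mathbf u$ transverse to $\hat\ell$.

## V. Proof of the Isotropy Criterion and of the Direction Dependence for Bound States

We first determine for which $f$ Eq. (17) vanishes.

Let $f$ be isotropic, and average over $\hat k$ at fixed $\hat n$. We have $PR=RP_n$, where $P_n=1-\hat n\hat n^T$. The matrix $R$ is symmetric under $\hat k\leftrightarrow\hat n$, so the azimuthal average of $RP_n$ about $\hat n$ is $yP_n$. The average of $P\mathsf M(kt)$ is therefore $\langle\phi P_n\rangle_n\,e^{-ikt}$, which is a symmetric matrix. The two terms of Eq. (17) both become $\langle\phi P_n\rangle_n\cos k(t-t')$, and they cancel.

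Conversely, suppose that Eq. (19) vanishes for all $\hat\ell,\hat\ell',t,t'$. Let $t'\to0$ and expand in $t$. The coefficient of $t^{2n}$, for $n\ge1$, shows that

$$
\int d^3k\;k^{2n+1}f(\mathbf k)\sum_{m=3}^{2n+2}\frac{z^m}{m}
$$

is independent of $\hat\ell$. Project this on a spherical harmonic $Y_{LM}(\hat\ell)$ with $L\ge1$. The result is proportional to

$$
\int_0^\infty dk\,k^{2n+3}f_{LM}(k)\;\sum_{m=3}^{2n+2}\frac1m\int_0^1dz\,z^mP_L(1-2z).
$$

The last integral is zero for $m<L$. For $m\geq L$ it equals $(-1)^L(m!)^2/[(m-L)!\,(m+L+1)!]$. All nonzero terms have the same sign, so the sum is nonzero for every $n\ge L$.

All the moments $\int dk\,k^{2n+3}f_{LM}$ with $n\ge L$ must therefore vanish. The function $\int dk\,k^{2L+3}f_{LM}(k)\cos kt$ is analytic in a strip around the real axis, and its Taylor series is zero. Hence $f_{LM}=0$ almost everywhere.

This proves that **the medium-induced two-loop correlator is independent of $\ell$ if and only if $f$ is isotropic in the rest frame of the pair**.

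We next show that the dependence survives in unpolarized matrix elements of bound states. Consider a P-wave octet with an S-wave $H$, or an S-wave octet with a P-wave $H$. In both cases $w^j$ carries one more orbital index $l$ and equals $\delta^{jl}w(t)$. Summing over $l$,

$$
\langle\mathcal O^H\rangle_\ell=\mathcal N\int dt'\,dt\;w^*(t')\,w(t)\,G_\ell^{ii}(t',t),
$$

with a normalization $\mathcal N>0$.

Define $W(k)=i\int_0^\infty dt\,w(t)e^{ikt}$. This is the matrix element in Eq. (3) with the exponential replaced by $(h_8-E_H-k-i0)^{-1}$. Since $h_8\ge0$, we can choose phases so that $W$ is real for $k<E_b$, where $E_b=-E_H$ is the binding energy.

The time integral of the bracket in Eq. (19) is $i\,{\rm Im}[W^*(k)W(yk)+W^*(-k)W(-yk)]$. The second product is real, so

$$
\boxed{\;\langle\mathcal O^H\rangle_\ell-\langle\mathcal O^H\rangle_{\ell'}=2\mathcal NC\int_{k>E_b}\frac{d^3k}{(2\pi)^3}\,kf(\mathbf k)\int_{z'}^{z}\frac{y^2\,dy}{1-y}\,{\rm Im}\big[W(k)W^*(yk)\big].\;}
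\tag{23}
$$

Only gluons with $k>E_b$ contribute, and the result is infrared finite.

For any $N_c$, this expression is nonzero for suitable $f$. The function $W$ is a nonzero Stieltjes transform, so ${\rm Im}\,W(k)\ne0$ for some $k$. At that $k$, the factor $W(yk)$ is real and nonzero for almost all $y<E_b/k$. The inner integral is then not identically zero, and it suffices to concentrate $f$ near one momentum.

For Coulombic states at large $N_c$ [18] we can also fix the sign. Here $h_8=\mathbf p^2/m$ and $E_b=\gamma^2/m$. With $\xi=\sqrt{1-k/E_b-i0}$, the resolvent kernel is $m\,e^{-\gamma\xi|\mathbf r-\mathbf r'|}/(4\pi|\mathbf r-\mathbf r'|)$. The $1S$ and $2P$ wave functions are proportional to $e^{-\gamma r}$ and $r^le^{-\gamma r}$, each with its own $\gamma$. Therefore

$$
\begin{aligned}
W_{P^{[8]}\to1S}&\propto\int_0^\infty dr\,r(1+\gamma\xi r)\,e^{-\gamma(1+\xi)r}\propto\frac{1+3\xi}{(1+\xi)^3},\\
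W_{S^{[8]}\to2P}&\propto\int_0^\infty dr\,r^3e^{-\gamma(1+\xi)r}\propto\frac1{(1+\xi)^4}.
\end{aligned}
\tag{24}
$$

The first line corresponds to the P-wave octet operator studied in Ref. [1]. Above threshold $\xi=-i|\xi|$, and the phase of $W$ is $3\arctan|\xi|-\arctan3|\xi|$. This increases strictly from $0$ to $\pi$. Thus ${\rm Im}[W(k)W^*(yk)]>0$ for all $k>E_b$ and $0<y<1$.

Now take a thermal plasma with any $T>0$ and any velocity $\mathbf u\ne0$ relative to the pair. Its distribution increases strictly with $\hat k\cdot\hat u$. Choose $\hat\ell=-\hat u$ and $\hat\ell'=\hat u$. The inner integral of Eq. (23) is then odd in $\hat k\cdot\hat u$ and has the sign of $\hat k\cdot\hat u$. Hence

$$
\langle\mathcal O^H\rangle_{\hat\ell=-\hat u}>\langle\mathcal O^H\rangle_{\hat\ell=\hat u}\qquad\text{at order }\alpha_s^2 .
\tag{25}
$$

For the P-wave quarkonium in the second line of Eq. (24), the phase is $4\arctan|\xi|$. The integrand is then positive for $E_b<k<2E_b$. At fixed $\mathbf u$ and small $T$, the region $k>2E_b$ is exponentially suppressed relative to this one. So Eq. (25) also holds for that state at sufficiently low temperature.

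Equations (22) and (25) disprove the all-order independence asserted in Ref. [1], both for the infrared divergences and for the matrix element itself.

## VI. Definition of Process Independent Color Octet Matrix Elements in Non-Equilibrium QCD

We return to a general ensemble $d\mu$ and to all orders in $g^2f$. We assume that $d\mu$ is invariant under charge conjugation, as the Gaussian states are. The dependence on $\ell$ could suggest that every recoil configuration needs its own matrix element. We show that one function of one direction suffices.

Let the octet pair be produced in an overall color singlet with any number of outgoing light-like partons. The partons have directions $\ell_i$ and color generators $T_i$, and are treated as eikonal lines. Let $|h^b\rangle$ be their color state when the pair has color $b$, normalized by $\langle h^{b'}|h^b\rangle=\delta^{b'b}$. Color invariance gives

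$$
\langle h^{b'}|T_i^a|h^b\rangle=c_i\,T^a_{b'b}+c_i'\,d^{ab'b},\qquad\sum_ic_i=1 .
$$

The numbers $c_i$ are fixed by the hard amplitude.

In Eq. (2), $U_\ell^{b'b}$ is replaced by $\langle h^{b'}|\bigotimes_iU_{\ell_i}|h^b\rangle$. The product of lines again equals one at $\Delta=0$ and has unit expectation value. Its term linear in $\Delta$ is a sum over single lines. The derivation of Eq. (7) therefore goes through, with the last term replaced by

$$
\sum_i\big(c_iT^a_{b'b}+c_i'd^{ab'b}\big)\,\delta_a^{\ell_i}\big(\mathcal M^{b'*}\mathcal M^b\big).
$$

Under charge conjugation $A^a\to\varsigma_aA^a$, with signs $\varsigma_a$ that preserve $f^{abc}$ and reverse $d^{abc}$. Equation (3) gives $\mathcal M^b\to\varsigma_b\mathcal M^b$. The $d^{ab'b}$ term is therefore odd and averages to zero. Using $\sum_ic_i=1$, we obtain

$$
\boxed{\;\langle\mathcal O^H\rangle_{\{\ell_i\}}=\sum_ic_i\,\langle\mathcal O^H\rangle_{\ell_i}\;}
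\tag{26}
$$

through relative order $\alpha_s$ and at all orders in $g^2f$.

This can be written in terms of matrix elements that contain no recoil direction. Let $\overline{\langle\mathcal O^H\rangle}$ be the average of Eq. (1) over $\hat\ell$. Let $\beta_{a,LM}$ be the retarded field of the current (11) with $\omega=ge_aY_{LM}(\hat n)/4\pi$, and define

$$
\langle\mathcal O^H\rangle_{LM}=\int d\mu\;T^a_{b'b}\int d^4x\;\beta^\nu_{a,LM}(x)\cdot\frac{\delta(\mathcal M^{b'*}\mathcal M^b)}{\delta\bar A^\nu(x)} .
$$

Averaging Eq. (8) over $\hat\ell'$ gives

$$
\phi=1+\ln\frac{1-\hat n\cdot\hat\ell}{2}=-\sum_{L\ge1,\,M}\frac{4\pi}{L(L+1)}\,Y_{LM}(\hat n)\,Y^*_{LM}(\hat\ell).
$$

Since $I$ is linear in $\phi$, Eq. (26) becomes

$$
\langle\mathcal O^H\rangle_{\{\ell_i\}}=\overline{\langle\mathcal O^H\rangle}-\sum_{L\ge1,\,M}\frac{4\pi}{L(L+1)}\Big[\sum_ic_i\,Y^*_{LM}(\hat\ell_i)\Big]\langle\mathcal O^H\rangle_{LM}.
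\tag{27}
$$

The bracket depends only on the hard process. The matrix elements depend only on the octet channel, on $H$, and on the medium as seen by the pair. The $\langle\mathcal O^H\rangle_{LM}$ are of relative order $\alpha_s$, and they vanish in a pure gauge background. The single matrix element of Ref. [1] is the leading term of Eq. (27).

## VII. Conclusions

The color octet matrix element of P-wave heavy quarkonium production in non-equilibrium QCD depends on the direction of its light-like Wilson line. The dependence comes from medium gluons crossing the shock front of the recoiling parton, an effect absent in a pure gauge background. It first appears at two loops, where the correlator is given by Eq. (17) and is direction dependent exactly when the gluon distribution is anisotropic in the frame of the pair. It affects infrared divergences and unpolarized bound state yields, and it is present even in a moving thermal plasma.

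Direction independence does hold for arbitrary gluon fields at leading order in $\alpha_s$ and all orders in $g^2f$. At the next order it is replaced by Eqs. (26) and (27).

These results concern the octet-octet term with outgoing eikonal partons, and the explicit formulas use the leading multipole approximation. We have not addressed the factorization of the hard process or relative order $\alpha_s^2$ at fixed $g^2f$. The two-loop formulas are at fixed order, so applying Eq. (23) to a real plasma requires screening and damping scales well below $E_b$.
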